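\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{SL_2(\C)}
\newcommand{\PSL}{PSL_2(\C)}
\newcommand{\Rep}{\mathfrak{R}}
\newcommand{\PX}{\mathfrak{X}}
\newcommand{\X}{\widetilde{\mathfrak{X}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Birationality for character varieties by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be an orientable hyperbolic 3--manifold of finite volume with at least one cusp. Dunfield (for one cusp) and Klaff and Tillmann (in general) proved that restriction to the boundary is birational on a Dehn surgery component of the $\PSL$--character variety of $M$. We give a short proof that uses volumes of representations only for closed manifolds. If the degree were greater than one, the double of $M$ would have a connected family of representations on which the volume takes both signs.
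\end{abstract}

\section{Introduction}

Let $M$ be a compact, orientable 3--manifold with boundary tori $T_1,\dots,T_h$, where $h\ge 1$, whose interior has a complete hyperbolic metric of finite volume. Write $\PX(M)$ for its $\PSL$--character variety, and let $\chi_0$ be the character of a holonomy of this metric, for either orientation. The irreducible component $\PX_0$ through $\chi_0$ is a \emph{Dehn surgery component}. Restricting characters to the boundary tori defines a regular map
$$r\colon \PX(M)\to \PX(\partial M)=\PX(T_1)\times\dots\times\PX(T_h).$$
This note gives a new proof of the following theorem, which is due to Dunfield \cite{du} for $h=1$ and to Klaff and Tillmann \cite{kt} for all $h$.

\begin{thm}\label{thm:main}
For every such $M$ and every Dehn surgery component $\PX_0\subset\PX(M)$, the map $r$ is a birational isomorphism from $\PX_0$ to the Zariski closure of $r(\PX_0)$.
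\end{thm}

As in \cite{du,kt}, one obtains a bound for the $\SL$--character variety $\X(M)$.

\begin{cor}\label{cor:main}
Let $\X_0$ be a component of $\X(M)$ through a lift of $\chi_0$. The degree of the restriction map $\X_0\to\X(\partial M)$ onto its image is at most $2^{-h}|H^1(M,\Z_2)|$.
\end{cor}

The earlier proofs define a volume function on $\PX_0$, compute its differential from peripheral data, and deduce that the function itself generically factors through $r$. In \cite{kt} these steps use pseudo-developing maps, Hodgson's formula and an exactness theorem on the eigenvalue variety. Volume rigidity is then applied to a Zariski dense set of Dehn fillings. Guilloux \cite{gu} shortened the exactness step by observing that a bounded volume function forces the periods of the differential to vanish. He also showed that the Dehn fillings can be replaced by a rigidity statement at ideal points, which Francaviglia and Savini \cite{fs} proved using natural maps. Agol and Vargas Pallete \cite{av} extended Dunfield's method to convex cocompact manifolds by means of the Bonahon--Schl\"afli formula.

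Our proof needs no volume function on $\PX_0$, and hence no formula for its differential and no exactness theorem. Two generic characters with the same image under $r$ can be glued to a representation of the double $D$ of $M$. If the characters are distinct and one of them comes from a hyperbolic Dehn filling, then volume rigidity shows that this representation has non--zero volume, with a sign that records which half of $D$ carries the filling. If $r$ had degree greater than one, both signs would occur in a single irreducible family. This is impossible because $D$ is closed, so that volume is constant in families.

Two substantial theorems are quoted, and both are also used in \cite{du,kt}. They are volume rigidity for closed manifolds, which we state together with the underlying inequality, and Thurston's Hyperbolic Dehn Surgery Theorem. The idea of testing the degree at Dehn fillings is Dunfield's, and our comparison of signs is related to Guilloux's use of boundedness. Gluing representations along tori and adding their volumes is a familiar device; see for instance \cite{dlw}. What appears to be new is the use of the double to bypass the theory of volume for cusped manifolds.

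Volume is recalled in \S\ref{sec:volume}, where we include a proof of its constancy, and it is applied to the double in \S\ref{sec:double}. The density of Dehn fillings, obtained in \cite{kt} by induction on $h$, follows from a change of coordinates in \S\ref{sec:dense}. The argument is completed in \S\ref{sec:proofs}.

\section{Volume of representations}
\label{sec:volume}

We use \cite{bz} for character varieties and \cite{mu} for algebraic geometry. The variety of representations $\pi_1(N)\to\PSL$ is denoted $\Rep(N)$. Every point of $\PX(N)$ is the character of a representation, which is unique up to conjugacy if it is irreducible. Each $\gamma\in\pi_1(N)$ gives a regular function $I_\gamma$ on $\PX(N)$, whose value at the character of $\rho$ is $\tr^2\rho(\gamma)$.

Let $K$ be a finite connected simplicial complex and let $\rho\colon\pi_1(K)\to\PSL$ be a representation. There is a $\rho$--equivariant map $f\colon\widetilde K\to\HH^3$ that is smooth on each simplex. Indeed, choose the image of one lift of each vertex, extend equivariantly to all vertices, and extend over the simplices linearly in the hyperboloid model, projecting radially to $\HH^3$. We call maps of this kind \emph{straight}.

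The form $f^*\vol_{\HH^3}$ descends to $K$. Any two choices of $f$ are equivariantly homotopic along geodesics, so by Stokes' theorem the integral of this form over a 3--cycle depends only on the conjugacy class of $\rho$. For a closed oriented 3--manifold $N$, this defines
$$\Vol_N(\rho)=\int_N f^*\vol_{\HH^3}.$$
One may also take $f$ to be smooth, so the triangulation plays no role.

\begin{thm}[Gromov--Thurston--Goldman; see {\cite[Theorem 6.1]{du}} and {\cite[Theorem 1]{bbi}}]\label{thm:rigidity}
Let $N$ be a closed oriented hyperbolic 3--manifold with holonomy $\rho_N$, so that $\Vol_N(\rho_N)=\Vol(N)$. If $\rho\in\Rep(N)$ is not conjugate to $\rho_N$ in $\PSL$, then $\Vol_N(\rho)<\Vol(N)$.
\end{thm}

The next lemma is well known; see Reznikov \cite{re} and Besson, Courtois and Gallot \cite{bcg}. The proof by the Schl\"afli formula follows the idea of \cite{bcg}.

\begin{lem}\label{lem:constant}
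Let $N$ be any closed oriented 3--manifold and $\rho_t$ a smooth path in $\Rep(N)$. Then $\Vol_N(\rho_t)$ is constant.
\end{lem}

\begin{proof}
Fix $t_0$ and a simplicial triangulation of $N$. Let $f_t$ be the straight $\rho_t$--equivariant map that sends a chosen lift of each vertex $v$ to a point $x_v$ independent of $t$. The four vertices of a tetrahedron of $\widetilde N$ lie in distinct orbits. Hence, for generic $x_v$, no tetrahedron has flat image at $t_0$, and the same is then true for $t$ near $t_0$.

For such $t$ we have $\Vol_N(\rho_t)=\sum_\Delta\epsilon_\Delta\Vol(\Delta_t)$. Here $\Delta$ runs over the tetrahedra of $N$, $\Delta_t$ is the image of a lift of $\Delta$, and the orientation sign $\epsilon_\Delta=\pm1$ does not depend on $t$. Write $\ell_e$ for the length of the image of an edge $e$, and $\theta_{\Delta,e}$ for the dihedral angle of $\Delta_t$ there. The classical Schl\"afli formula for a compact tetrahedron \cite{mi} is $d\Vol(\Delta_t)=-\frac12\sum_{e\subset\Delta}\ell_e\,d\theta_{\Delta,e}$, and so
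$$\frac{d}{dt}\Vol_N(\rho_t)=-\frac12\sum_e\ell_e\,\frac{d}{dt}\sum_{\Delta\supset e}\epsilon_\Delta\theta_{\Delta,e}.$$
The triangles around a lift of $e$ are mapped into half--planes bounded by a common geodesic, and $\epsilon_\Delta\theta_{\Delta,e}$ is the oriented angle from one half--plane to the next. After one circuit we return to the first half--plane. Thus the inner sum lies in $2\pi\Z$, and its derivative vanishes.
\end{proof}

\section{Representations of the double}
\label{sec:double}

Let $D=M\cup M'$, where $M'$ is a second copy of $M$ glued to $M$ by the identity on $\partial M$. Restricting to the two halves and taking characters gives regular maps
$$p,\,p'\colon\Rep(D)\to\PX(M)\qquad\text{with}\qquad r\circ p=r\circ p'.$$
Fix a basis $\mu_i,\lambda_i$ of each $\pi_1(T_i)$.

\begin{lem}\label{lem:glue}
Suppose $\chi,\chi'\in\PX(M)$ satisfy $r(\chi)=r(\chi')$, and $I_{\mu_i}(\chi)\notin\{0,4\}$ for all $i$. Then there is $\sigma\in\Rep(D)$ with $p(\sigma)=\chi$ and $p'(\sigma)=\chi'$.
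\end{lem}

\begin{proof}
Choose representations $\rho,\rho'$ with these characters, and fix $i$. By hypothesis, $\rho(\mu_i)$ and $\rho'(\mu_i)$ are conjugate to $z\mapsto cz$ for some $c\ne\pm1$. The centraliser of this map is the group of all maps $z\mapsto bz$. So, up to conjugacy, the restrictions of $\rho$ and $\rho'$ to $\pi_1(T_i)$ are given by homomorphisms $a,a'\colon\pi_1(T_i)\to\C^*$.

Equality of squared traces gives $a+a^{-1}=a'+a'^{-1}$. Distinct homomorphisms to $\C^*$ are linearly independent, so $a'=a^{\pm1}$. Since $z\mapsto 1/z$ conjugates $a$ to $a^{-1}$, the two restrictions are conjugate.

The flat $\PSL$--bundles over $M$ and $M'$ with holonomies $\rho$ and $\rho'$ are therefore isomorphic over each $T_i$. Glue them, and let $\sigma$ be the holonomy of the result.
\end{proof}

A \emph{filling character} is the character of a composition $\pi_1(M)\twoheadrightarrow\pi_1(N)\to\PSL$, where $N$ is a closed hyperbolic manifold obtained by Dehn filling $M$ and the second map is a holonomy $\rho_N$. Such a character is irreducible.

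\begin{lem}\label{lem:sign}
Let $\chi$ be a filling character, and suppose $\sigma,\tau\in\Rep(D)$ satisfy
$$p(\sigma)=\chi\ne p'(\sigma)\qquad\text{and}\qquad p(\tau)\ne\chi=p'(\tau).$$
Then $\Vol_D(\sigma)$ and $\Vol_D(\tau)$ are non--zero and have opposite signs.
\end{lem}

\begin{proof}
Write the filled manifold as $N=M\cup V$, where $V$ is a union of solid tori. Orient $N$ so that $\rho_N$ has positive volume, and orient $D$ to agree with $N$ on $M$. Glue all three of $M$, $M'$ and $V$ along $\partial M$ to form a complex $K$. It contains $D$, $N$ and a second copy $N'=M'\cup V$ of $N$. The contributions of $V$ cancel in $N-N'$, so $D=N-N'$ as 3--cycles in $K$.

Since $p(\sigma)=\chi$ is irreducible, $\sigma$ is conjugate on $\pi_1(M)$ to the pull--back of $\rho_N$, and so kills the filling slopes. The complex $K$ is obtained from $D$ by attaching 2--cells along these slopes, followed by 3--cells. Hence $\sigma$ factors through $\pi_1(K)$.

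The resulting representation of $\pi_1(N)$ is conjugate to $\rho_N$. The resulting representation $\rho'$ of $\pi_1(N')=\pi_1(N)$ is not, because $p'(\sigma)\ne\chi$. Using one equivariant map on $\widetilde K$ to integrate over all three cycles, and applying Theorem~\ref{thm:rigidity}, we get
$$\Vol_D(\sigma)=\Vol(N)-\Vol_N(\rho')>0.$$
Exchanging the two halves reverses the orientation of $D$, so the same argument gives $\Vol_D(\tau)<0$.
\end{proof}

\section{A Zariski dense set}
\label{sec:dense}

We use the Hyperbolic Dehn Surgery Theorem in its usual local form, in which $u_i$ and $v_i$ are the logarithmic holonomies of $\mu_i$ and $\lambda_i$.

\begin{thm}[Thurston {\cite[\S5.8]{th}}; see also \cite{nz} and {\cite[Appendix B]{bp}}]\label{thm:surgery}
The character $\chi_0$ lies on a unique component $\PX_0$ of $\PX(M)$, and $\dim\PX_0=h$. There are a polydisc $B\subset\C^h$ about $0$, a holomorphic map $u\mapsto\chi_u$ from $B$ to $\PX_0$ taking $0$ to $\chi_0$, and holomorphic functions $v_1,\dots,v_h$ on $B$ vanishing at $0$, such that:
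\begin{enumerate}
\item $I_{\mu_i}(\chi_u)=4\cosh^2(u_i/2)$ for all $i$;
\item if for each $i$ there are coprime integers $m_i,n_i$ with $m_iu_i+n_iv_i(u)=2\pi\sqrt{-1}$, then $\chi_u$ is a filling character, for the slopes $\mu_i^{m_i}\lambda_i^{n_i}$.
\end{enumerate}
\end{thm}

Let $Y$ be the Zariski closure of $r(\PX_0)$.

\begin{lem}\label{lem:dense}
We have $\dim Y=h$, and the filling characters in $\PX_0$ are Zariski dense in $\PX_0$.
\end{lem}

\begin{proof}
By (1), the regular map $(I_{\mu_1},\dots,I_{\mu_h})$ takes $\{\chi_u\mid u\in B\}$ onto an open subset of $\C^h$. As $\PX_0$ is irreducible of dimension $h$, the characters $\chi_u$ are Zariski dense in it. This map also factors through $r$, so $\dim Y=h$.

Put
$$w_i=\frac{u_i}{2\pi\sqrt{-1}-v_i(u)}.$$
Since $v_i(0)=0$, the functions $w_1,\dots,w_h$ are holomorphic coordinates centred at $0$. The equation $w_i=1/m_i$ says that $m_iu_i+v_i=2\pi\sqrt{-1}$. So by (2), the point $w=(1/m_1,\dots,1/m_h)$ gives a filling character whenever all the integers $m_i$ are large.

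Suppose a regular function $F$ on $\PX_0$ vanishes at these characters. The identity theorem, applied to one variable $w_i$ at a time, shows that $F(\chi_u)=0$ for $u$ near $0$, and hence for all $u\in B$. Therefore $F=0$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:dense}, the map $r\colon\PX_0\to Y$ has finite degree. The degree is the number of points in a general fibre, and $r$ is birational if it is one. Suppose that it is at least two, and consider the locally closed subvariety
$$P=\{\sigma\in\Rep(D)\mid p(\sigma),\,p'(\sigma)\in\PX_0\ \text{ and }\ p(\sigma)\ne p'(\sigma)\}.$$
A general $\chi\in\PX_0$ shares its fibre with some $\chi'\ne\chi$ in $\PX_0$. It also satisfies $I_{\mu_i}(\chi)\notin\{0,4\}$ for all $i$, since these functions are non--constant. By Lemma~\ref{lem:glue}, $p(P)$ is Zariski dense in $\PX_0$. So some irreducible component of $P$ dominates $\PX_0$ under $p$. Let $Z$ be the smooth locus of this component. It is a connected manifold, so $\Vol_D$ is constant on $Z$ by Lemma~\ref{lem:constant}.

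The map $p'\colon Z\to\PX_0$ is dominant as well. Indeed, $r(p'(Z))=r(p(Z))$ is Zariski dense in $Y$, so the closure of $p'(Z)$ has dimension at least $\dim Y=\dim\PX_0$. By Chevalley's theorem, $p(Z)\cap p'(Z)$ contains a non--empty Zariski open subset of $\PX_0$, and by Lemma~\ref{lem:dense} it contains a filling character $\chi$.

Choose $\sigma,\tau\in Z$ with $p(\sigma)=\chi=p'(\tau)$. Since $p$ and $p'$ differ at every point of $Z$, Lemma~\ref{lem:sign} gives $\Vol_D(\sigma)\ne\Vol_D(\tau)$. This contradicts the constancy of $\Vol_D$ on $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
This is Dunfield's deduction \cite[Corollary 3.2]{du}. The component $\X_0$ also has dimension $h$ \cite[Appendix B]{bp}, so the natural finite--to--one map $q\colon\X_0\to\PX_0$ is dominant. A general $\chi\in\X_0$ is irreducible and is non--zero on every $\mu_i$ and $\lambda_i$. By Theorem~\ref{thm:main}, $q(\chi)$ is moreover the only point of $\PX_0$ in its fibre.

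If $\chi'\in\X_0$ agrees with $\chi$ on $\partial M$, then $q(\chi')=q(\chi)$. Hence $\chi'=\varepsilon\chi$ for a homomorphism $\varepsilon\colon\pi_1(M)\to\{\pm1\}$, which must be trivial on every $\mu_i$ and $\lambda_i$. By Poincar\'e--Lefschetz duality, the image of $H^1(M,\Z_2)\to H^1(\partial M,\Z_2)$ has order $2^h$. So there are at most $2^{-h}|H^1(M,\Z_2)|$ choices for $\varepsilon$.
\end{proof}

\end{document}
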